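\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[british]{babel}
\usepackage[colorlinks]{hyperref}

\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\St}{\mathcal S}
\newcommand{\PS}{\widehat{\mathcal S}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Set}{\mathbf{Set}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Rk}[Thm]{Remark}

\begin{document}
\title[A direct proof of the embedding theorem]{A direct proof of the
  embedding theorem for tangent categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Garner proved that each small tangent category embeds fully in a
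  \emph{representable} one: a cartesian closed tangent category whose
  tangent bundles are exponentials by a fixed object. His argument
  combines Leung's classification of tangent structures by Weil
  algebras with enriched category theory. We give a proof which needs
  neither. The iterated tangent bundle functors of a tangent category
  are monads, and form a category in which composition of functors is
  the coproduct. This category can stand in for the Weil algebras, and
  the theorem then follows from the ordinary Yoneda lemma.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{tangent category}, in the sense of Rosick\'y~\cite{Ros} and of
Cockett and Cruttwell~\cite{CC}, is a category with an endofunctor $T$
that behaves like the tangent bundle of manifolds. In synthetic
differential geometry~\cite{MR} this functor is an exponential
$(-)^D$, and so are its fibre powers $T_n$. Cartesian closed tangent
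categories with this property are called \emph{representable}.
Garner's embedding theorem~\cite[Section~5]{Gar} says that any small
tangent category $\C$ has a fully faithful tangent functor into a
representable one. Our purpose is to derive this theorem directly from
the axioms.

Garner's proof starts from the coherence theorem of Leung~\cite{Leu},
by which a tangent structure extends to an action of a certain
category $\W$ of Weil algebras. This is the hard input: every map of
$\W$ has to be expressed through the generating ones, and the result
of interpreting these expressions in $\C$ has to be shown well defined
and functorial. Garner extends Leung's theorem to tangent functors,
uses results of Wood, of Gordon and Power, and of Day to convert
actions into enrichments, and finally applies the enriched Yoneda
embedding. The later account in~\cite[Section~5.1]{Mac} takes the same
route, and we know of no earlier proof that avoids Leung's theorem.

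Our observation is that the embedding does not depend on knowing what
the maps of $\W$ are. It needs only a category which acts on $\C$,
contains the structure maps and limits of the tangent structure, and
has coproduct as its tensor product. Such a category $\A$ can be read
off from $\C$. Its objects are the composites
$T_{n_1}\cdots T_{n_k}$, which are monads, and its maps are \emph{all}
the monad maps that commute with the canonical flip. As these maps are
natural transformations to begin with, there is no coherence problem
to solve. From $\C$ and $\A$ we then form one small category, and
embed $\C$ in a full subcategory of its $\Set$-valued presheaves. The
only outside facts needed for this are the Yoneda lemma, the formula
for exponentials of presheaves, and the description of limits and
coproducts of commutative monoids.

The individual steps have precedents. The monad structure on $T$ is
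found in~\cite{CC}, and it is well known that the flip makes $T$ a
tangent functor. Lanfranchi and Lemay~\cite[Lemmas~3.24 and~3.25]{LL}
note that the structure maps are monad maps, and use this to transfer
tangent structure from a symmetric monoidal category to its
cocartesian category of commutative monoids; we make the same move.
Our small category is the semidirect product which Kock~\cite{Koc}
used, with Weil algebras in place of $\A$, in his study of the Cahiers
topos. That microlinear objects are closed under exponentials is a
standard argument of synthetic differential geometry~\cite{MR,Nis},
and our transfer of the axioms along an action is the easy half of
Leung's theorem. Lastly, the formula for the embedding, and the limit
condition on its target, are modelled on~\cite[Section~6]{Gar}. What we
add is the replacement of $\W$ by $\A$, and the short proof that
results. We prove everything that we use from these sources.

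Section~\ref{sec:back} fixes definitions and notation.
Section~\ref{sec:mon} constructs $\A$, and contains all of our
calculations with the tangent axioms. Section~\ref{sec:exp} realises
the action of $\A$ by exponentials in a presheaf category, and
Section~\ref{sec:emb} deduces the theorem. Section~\ref{sec:conc}
spells out the result and compares it with Garner's.

\section{Background}
\label{sec:back}

We write $I$ for the identity functor. Juxtaposition denotes
composition of functors, whiskering, and horizontal composition of
natural transformations. Vertical composition is always written
$\circ$, and binds less tightly. Maps into fibre products are written
with angle brackets.

\begin{Defn}
  \label{def:tan}
  A \emph{tangent category} is a category $\C$ with an endofunctor $T$
  and natural transformations
  \[
    p\colon T\to I,\quad e\colon I\to T,\quad m\colon T_2\to T,\quad
    \ell\colon T\to TT,\quad c\colon TT\to TT
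  \]
  satisfying the following conditions, the first of which defines $T_2$.
  \begin{enumerate}[(i)]
  \item The fibre product $T_nX$ of $n$ copies of $p_X$ exists, with
    projections $\pi_i$, and every $T^k$ preserves it. We take $T_0=I$
    and $T_1=T$.
  \item Each $(p_X,e_X,m_X)$ is a commutative monoid in $\C/X$.
  \item $Tp\circ\ell=e\circ p$, \ $\ell\circ e=Te\circ e$, \ and \
    $\ell\circ m=Tm\circ\langle\ell\circ\pi_1,\ell\circ\pi_2\rangle$.
  \item $pT\circ c=Tp$, \ $c\circ Te=eT$, \ and \
    $c\circ Tm=mT\circ\langle c\circ T\pi_1,c\circ T\pi_2\rangle$.
  \item $c\circ c=1$, \ $c\circ\ell=\ell$, \
    $T\ell\circ\ell=\ell T\circ\ell$, \ and
    \[
      cT\circ Tc\circ cT=Tc\circ cT\circ Tc,\qquad
      cT\circ Tc\circ\ell T=T\ell\circ c.
    \]
  \item The map
    $w=Tm\circ\langle\ell\circ\pi_1,eT\circ\pi_2\rangle\colon T_2\to TT$
    is a pointwise equaliser of $Tp$ and $e\circ p\circ pT$.
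  \end{enumerate}
  The \emph{tangent cones} are the following cones in $[\C,\C]$: for
  each $n\geqslant1$, the cone $(\pi_i\colon T_n\to T)$ over $n$ copies
  of $p$; and the fork in~(vi). Each is a pointwise limit.
\end{Defn}

\begin{Defn}
  A tangent category is \emph{representable} if it is cartesian closed
  and has objects $D_n$ with $T_n\cong(-)^{D_n}$ for all $n$. A functor
  $H$ between tangent categories is a \emph{strict tangent functor} if
  $HT_n=T_nH$ for all $n$, and $H\alpha=\alpha H$ whenever $\alpha$ is
  one of $p,e,\pi_i,m,\ell,c$.
\end{Defn}

A strict tangent functor carries the limits in (i) and (vi) at $X$ to
those at $HX$. It is therefore a tangent functor in the sense
of~\cite{Gar}, with the identity as its comparison $HT\cong TH$.

We shall use the following elementary facts about commutative monoids
$(A,\eta^A,\mu^A)$ in a symmetric strict monoidal category $\V$ with
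symmetry $\sigma$; see~\cite[Section~C1.1]{Joh}. They form a symmetric
strict monoidal category with the same symmetry, where the tensor
product $AB$ has unit $\eta^A\eta^B$ and multiplication
$\mu^A\mu^B\circ A\sigma_{B,A}B$. The unit object is initial, and $AB$
is a coproduct: its injections are $A\eta^B$ and $\eta^AB$, and the
copairing of $u\colon A\to K$ and $v\colon B\to K$ is
$[u,v]=\mu^K\circ uv$. The forgetful functor to $\V$ creates limits.

\section{Iterated tangent bundles as commutative monoids}
\label{sec:mon}

Fix a small tangent category $\C$. A \emph{word} is a finite string in
the letters $T_1,T_2,\dots$, the empty word being $I$. A word denotes
an endofunctor of $\C$, and a \emph{map} of words is a natural
transformation between the functors they denote. We first make the
words into a symmetric monoidal category, and then make each of them a
commutative monoid there.

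For each $k\geqslant0$, the maps
$T^k\pi_j\pi_i=T^{k+1}\pi_i\circ T^k\pi_jT_r$ out of $T^kT_nT_r$ are
jointly monic by~(i). So there is at most one map
$\sigma_{T_r,T_n}\colon T_rT_n\to T_nT_r$ with
\begin{equation}
  \label{eq:letters}
  \pi_j\pi_i\circ\sigma_{T_r,T_n}=c\circ\pi_i\pi_j
  \qquad\text{for all $i,j$.}
\end{equation}
To construct it, use $Tp\circ c=pT$ to form
$s=\langle c\circ\pi_iT\rangle_i\colon T_rT\to TT_r$. From
$pT\circ c=Tp$ we get $pT_r\circ s=T_rp$, by composing with each
$\pi_i$. We may thus put
$\sigma_{T_r,T_n}=\langle s\circ T_r\pi_j\rangle_j$. In particular
$\sigma_{T_r,T}=s$ and $\sigma_{T,T}=c$.

For words $A$ and $B$, define $\sigma_{A,B}\colon AB\to BA$ by using
these maps to move each letter of $A$ past each letter of $B$; it is
the identity if either word is empty. This is the pasting of a
rectangular grid of $2$-cells, which by the interchange law may be
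evaluated by rows or by columns. Hence
\begin{equation}
  \label{eq:hex}
  \sigma_{AA',B}=\sigma_{A,B}A'\circ A\sigma_{A',B},\qquad
  \sigma_{A,BB'}=B\sigma_{A,B'}\circ\sigma_{A,B}B'.
\end{equation}
We also have
\begin{equation}
  \label{eq:inv}
  \sigma_{B,A}\circ\sigma_{A,B}=1,\qquad
  \pi_jA\circ\sigma_{A,T_n}=\sigma_{A,T}\circ A\pi_j.
\end{equation}
For single letters, the first follows from~\eqref{eq:letters} and
$c\circ c=1$, and the second holds by construction. Both extend to
words by induction, using~\eqref{eq:hex}.

Call a map of words $f\colon A\to B$ \emph{tangent} if
\begin{equation}
  \label{eq:tangent}
  \sigma_{B,T}\circ fT=Tf\circ\sigma_{A,T}.
\end{equation}
Tangent maps have a cancellation property:
\begin{itemize}
\item[$(\dagger)$] if the maps $g_i\colon B\to B_i$ and $g_i\circ f$
  are tangent, and the $Tg_i$ are jointly monic, then $f$ is tangent.
\end{itemize}
Indeed, composing either side of~\eqref{eq:tangent} with $Tg_i$ gives
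$\sigma_{B_i,T}\circ(g_i\circ f)T$.

\begin{Lemma}
  \label{lem:V}
  Words and tangent maps form a symmetric strict monoidal category
  $\V$ under juxtaposition, with symmetry $\sigma$. It contains
  $p,e,\pi_i,m,\ell,c$ and $w$. For each word $A$ and tangent cone
  $\kappa$, the cone $A\kappa$ is a limit both pointwise and in $\V$.
\end{Lemma}

\begin{proof}
  Tangent maps include the identities and are closed under composition
  and, by~\eqref{eq:hex}, under whiskering. So $\V$ is strict monoidal.
  For $\pi_i$, condition~\eqref{eq:tangent} is a case
  of~\eqref{eq:letters}. For $p$, $e$ and $m$ it is axiom~(iv), in which
  the pairing is $\sigma_{T,T_2}$, after inverting the $\sigma$'s. For
  $c$ and $\ell$ it is the displayed part of~(v), since
  $\sigma_{TT,T}=cT\circ Tc$. The pairing that occurs in $w$ is tangent
  by $(\dagger)$ applied to the $T\pi_i$, so $w$ is tangent. Likewise
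  $\sigma_{T_r,T_n}$ is tangent by~\eqref{eq:letters} and $(\dagger)$,
  and hence so is every $\sigma_{A,B}$.

  In view of~\eqref{eq:hex} and~\eqref{eq:inv}, $\sigma$ is a symmetry
  once it is natural in its first variable. So we need
  $\sigma_{B,K}\circ fK=Kf\circ\sigma_{A,K}$ for each tangent
  $f\colon A\to B$, and by~\eqref{eq:hex} we may assume $K=T_n$.
  By~\eqref{eq:inv}, composing the two sides with $\pi_jB$ gives the two
  sides of~\eqref{eq:tangent} precomposed with $A\pi_j$. As the $\pi_jB$
  are jointly monic, the equation holds.

  The symmetry now makes $A\kappa$ isomorphic to $\kappa A$, which is a
  pointwise limit. The same applies to $TA\kappa$, whose legs are
  therefore jointly monic. So by $(\dagger)$, the factorisation through
  $A\kappa$ of a cone of tangent maps is tangent.
\end{proof}

The monoid structures come from addition of tangent vectors. Given
$f,g\colon A\to TB$ with $pB\circ f=pB\circ g$, write
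$f+g=mB\circ\langle f,g\rangle$. By~(ii), this makes the maps lying over
a given $b\colon A\to B$ into a commutative monoid with zero
$eB\circ b$. Sums are preserved by precomposition, by whiskering on the
right, and, since $m$ is natural, by postcomposition with any $Th$. When
$B=I$ we also have
\begin{equation}
  \label{eq:ladd}
  \ell\circ(f+g)=\ell\circ f+\ell\circ g,
\end{equation}
because (iii), (iv) and $c\circ\ell=\ell$ give
\[
  \ell\circ m=c\circ Tm\circ\langle\ell\circ\pi_1,\ell\circ\pi_2\rangle
  =mT\circ\langle\ell\circ\pi_1,\ell\circ\pi_2\rangle.
\]

\begin{Lemma}
  \label{lem:mon}
  The words carry commutative monoid structures in $\V$ such that $AB$
  is the tensor product of the monoids $A$ and $B$, and such that
  $p,e,\pi_i,m,\ell,c$ and $w$ are homomorphisms.
\end{Lemma}

\begin{proof}
  Put $\mu=Tp+pT\colon TT\to T$, which is tangent by
  Lemma~\ref{lem:V}. Then
  \begin{gather*}
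    \mu\circ c=pT+Tp=\mu,\qquad \mu\circ Te=1_T+e\circ p=1_T,\\
    \mu\circ\mu T=Tpp+pTp+ppT=\mu\circ T\mu,
  \end{gather*}
  so $(T,e,\mu)$ is a commutative monoid. Since $p\circ e=1$ and
  $p\circ\mu=pp$, the map $p$ is a homomorphism. The fibre product
  $T_n$ in $\V$ therefore has a unique commutative monoid structure
  making the $\pi_i$ homomorphisms. Give each word the tensor product
  of the structures on its letters. The unit $e$ and the symmetry $c$
  are then homomorphisms. The maps $m$ and $\ell$ preserve units by
  (ii) and~(iii), and we check that they preserve multiplication.

  Let $q=p\circ\pi_1\colon T_2\to I$. Any $f\colon T_2\to T$ over $q$
  satisfies $\mu\circ ff=f\circ T_2q+f\circ qT_2$, and the right-hand
  side is additive in $f$. Since $m=\pi_1+\pi_2$, it follows that
  \[
    \mu\circ mm=\mu\circ\pi_1\pi_1+\mu\circ\pi_2\pi_2
    =\pi_1\circ\mu^{T_2}+\pi_2\circ\mu^{T_2}=m\circ\mu^{T_2}.
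  \]
  For $\ell$, note that $pT\circ\ell=pT\circ c\circ\ell=e\circ p$.
  Using this together with (iv), the unit laws for $\mu$,
  and~\eqref{eq:ladd}, we find
  \begin{align*}
    \mu^{TT}\circ\ell\ell
    &=T\mu\circ(TpTT+pTTT)\circ TcT\circ\ell\ell\\
    &=T\mu\circ(TTpT+cT\circ pTTT)\circ\ell\ell\\
    &=T\mu\circ(TTe\circ\ell\circ Tp+TeT\circ\ell\circ pT)\\
    &=\ell\circ Tp+\ell\circ pT=\ell\circ\mu.
  \end{align*}
  Finally, the pairing in $w$ is a homomorphism because its composites
  with the jointly monic homomorphisms $T\pi_i$ are. So $w$ is one too.
\end{proof}

Let $\A$ be the category of words and tangent homomorphisms. Its
objects are monads on $\C$, and its maps are monad maps. The two lemmas
and the facts recalled in Section~\ref{sec:back} give all that we need
to know about it.

\begin{Prop}
  \label{prop:A}
  $\A$ is a small symmetric strict monoidal category in which $I$ is
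  initial and $AB$ is the coproduct of $A$ and $B$. It contains
  $p,e,m,\ell,c$ and the tangent cones. For each word $A$ and tangent
  cone $\kappa$, the cone $A\kappa\cong\kappa A$ is a limit both
  pointwise and in $\A$.\qed
\end{Prop}

\section{Tangent bundles as exponentials}
\label{sec:exp}

We want $AX$ to become an exponential $X^{D_A}$, so that a map
$C\times D_A\to X$ is the same as a map $C\to AX$. Following
Kock~\cite{Koc}, we adjoin the products $C\times D_A$ formally.

\begin{Defn}
  The small category $\St$ has as objects the pairs $(C,A)$ with
  $C\in\C$ and $A\in\A$. A map $(f,u)\colon(C,A)\to(C',A')$ consists of
  $f\colon C\to AC'$ in $\C$ and $u\colon A'\to A$ in $\A$. Identities
  are $(\eta^A_C,1)$, and the composite with
  $(g,v)\colon(C',A')\to(C'',A'')$ is
  \begin{equation}
    \label{eq:comp}
    (g,v)\circ(f,u)=([1,u]_{C''}\circ Ag\circ f,\ u\circ v).
  \end{equation}
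\end{Defn}

As $[1,u]=\mu^A\circ Au$, the first component in~\eqref{eq:comp} is the
Kleisli composite of $f$ and $u_{C''}\circ g$. The category axioms hold
because monad maps induce functors between Kleisli categories.

Write $y\colon\St\to\PS=[\St^\op,\Set]$ for the Yoneda embedding. For
$X\in\C$ and $B\in\A$ define presheaves
\[
  YX(C,A)=\C(C,AX),\qquad D_B(C,A)=\A(B,A),
\]
on which $(f,u)$ acts by $x\mapsto[1,u]_X\circ Ax\circ f$ and by
$d\mapsto u\circ d$ respectively. These give functors
$Y\colon\C\to\PS$ and $D\colon\A^\op\to\PS$, with $Yh(x)=Ah\circ x$ and
$D_v(d)=d\circ v$. By~\eqref{eq:comp} and the coproducts in $\A$,
\begin{equation}
  \label{eq:prod}
  y(X,B)=YX\times D_B,\qquad D_I\cong1,\qquad
  D_{AB}\cong D_A\times D_B.
\end{equation}
In particular $Y$ is isomorphic to the composite of $y$ with the
functor $X\mapsto(X,I)$. That functor is fully faithful since
$\A(I,I)$ is a singleton, so $Y$ is fully faithful too.

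\begin{Prop}
  \label{prop:act}
  There is a strict action $\ast\colon\A\times\PS\to\PS$ with
  $(B\ast F)(C,A)=F(C,AB)$. It satisfies:
  \begin{enumerate}[\upshape(a)]
  \item $B\ast F\cong F^{D_B}$, naturally in $B$ and $F$;
  \item $B\ast YX=Y(BX)$, as functors $\A\times\C\to\PS$.
  \end{enumerate}
\end{Prop}

\begin{proof}
  For $S=(C,A)$ put $S\cdot B=(C,AB)$. By~\eqref{eq:prod} we have
  $y(S\cdot B)\cong yS\times D_B$. Since $y$ is fully faithful, there
  is a unique way to make $S\cdot B$ a functor
  $\St\times\A^\op\to\St$ so that this isomorphism is natural. On
  $(f,u)\colon(C,A)\to(C',A')$ and $v\colon B'\to B$, this functor is
  given by
  \begin{equation}
    \label{eq:act}
    (f,u)\cdot v=(\iota_{C'}\circ f,\ uv)\colon(C,AB)\to(C',A'B'),
  \end{equation}
  where $\iota=A\eta^B$ and $\iota'=\eta^AB$ denote the injections into
  $AB$. Indeed, the identity of $S\cdot B$ corresponds to
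  $((\eta^{AB}_C,\iota),\iota')$, which $y(f,u)\times D_v$ sends to
  $((\iota_{C'}\circ f,\iota\circ u),\iota'\circ v)$; and
  $[\iota\circ u,\iota'\circ v]=uv$.

  As $\eta^I=1$ and $\eta^{BK}=\eta^B\eta^K$, formula~\eqref{eq:act}
  defines a strict right action on $\St$. So
  $(B\ast F)(S)=F(S\cdot B)$ is a strict left action on $\PS$. Part~(a)
  is now the Yoneda lemma:
  \[
    F^{D_B}(S)=\PS(yS\times D_B,F)\cong\PS(y(S\cdot B),F)
    \cong F(S\cdot B).
  \]

  In~(b), both sides have value $\C(C,ABX)$ at $(C,A)$, and a map $h$
  of $\C$ acts on both by composition with $ABh$. It remains to compare
  the joint effect of $(f,u)$ and $v$ on an element
  $x\colon C'\to A'B'X$. On the left we obtain
  \begin{align*}
    [1_{AB},uv]_X\circ ABx\circ\iota_{C'}\circ f
    &=[\iota,uv]_X\circ Ax\circ f\\
    &=Av_X\circ[1_A,u]_{B'X}\circ Ax\circ f.
  \end{align*}
  The first step is naturality of $\iota$. The second holds because
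  $[\iota,uv]$ and $[1_A,u]v$ agree on the three summands of $AA'B'$.
  The last expression is what we obtain on the right.
\end{proof}

\section{The embedding theorem}
\label{sec:emb}

The action of $\A$ will transport the equations of a tangent structure.
To obtain the limits as well, we keep only those presheaves at which
they hold.

\begin{Defn}
  A presheaf $F\in\PS$ is \emph{microlinear} if $\kappa\ast F$ is a limit
  for every tangent cone $\kappa$. Let $\E\subseteq\PS$ be the full
  subcategory of microlinear presheaves.
\end{Defn}

\begin{Lemma}
  \label{lem:E}
  $\E$ contains every $YX$ and every $D_B$, is closed under limits, and
  contains $F^G$ whenever $F\in\E$ and $G\in\PS$.
\end{Lemma}

\begin{proof}
  At $(C,A)$, the cones $\kappa\ast YX$ and $\kappa\ast D_B$ are
  $\C(C,A\kappa_X)$ and $\A(B,A\kappa)$, which are limits by
  Proposition~\ref{prop:A}. Closure under limits holds because each
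  $B\ast(-)$ preserves limits, and limits commute with limits. Finally,
  Proposition~\ref{prop:act}(a) gives an isomorphism of cones
  $\kappa\ast(F^G)\cong(\kappa\ast F)^G$, and $(-)^G$ preserves limits.
\end{proof}

\begin{Prop}
  \label{prop:E}
  $\E$ is a representable tangent category, with tangent bundle functor
  $T\ast(-)$, fibre powers $T_n\ast(-)$, and structure maps
  $\alpha\ast(-)$ for $\alpha=p,e,\pi_i,m,\ell,c$.
\end{Prop}

\begin{proof}
  By Lemma~\ref{lem:E}, $\E$ is cartesian closed, with the products and
  exponentials of $\PS$. Since $B\ast F\cong F^{D_B}$, the action
  restricts to $\E$, and $T_n\ast(-)$ is exponentiation by the object
  $D_{T_n}$ of $\E$. We must check Definition~\ref{def:tan}.

  For $F\in\E$ and a tangent cone $\kappa$, the symmetry of $\A$ gives
  $T^k\ast(\kappa\ast F)\cong\kappa\ast(T^k\ast F)$, which is a limit
  for all $k\geqslant0$. This proves~(i). Each pairing needed to state
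  (ii)--(vi) for $\C$ is a pairing of maps of $\A$ into $T_2$, $TT_2$ or
  $T_2T$, and so lies in $\A$ by Proposition~\ref{prop:A}. The action
  preserves its composites with the projections, and hence sends it to
  the corresponding pairing for $\E$. The equations (ii)--(v) for $\E$
  are thus the images of the same equations in $\A$, where they hold
  because they hold in $\C$. Likewise the fork in~(vi) at $F$ is
  $\kappa\ast F$ for a tangent cone $\kappa$, and so is an equaliser.
\end{proof}

\begin{Thm}[Garner]
  \label{thm:main}
  Every small tangent category $\C$ has a fully faithful tangent
  functor into a representable tangent category. Specifically,
  $Y\colon\C\to\E$ is a fully faithful strict tangent functor.
\end{Thm}

\begin{proof}
  We saw in Section~\ref{sec:exp} that $Y$ is fully faithful. It lands
  in $\E$ by Lemma~\ref{lem:E}. By Proposition~\ref{prop:act}(b), it
  strictly preserves the tangent structure of
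  Proposition~\ref{prop:E}.
\end{proof}

\section{A concrete description}
\label{sec:conc}

Unwinding the definitions, an object of $\E$ is a presheaf $F$ on $\St$
such that each functor $F(C,-)\colon\A\to\Set$ sends the cones
$A\kappa$ to limits. Its tangent bundle is $(TF)(C,A)=F(C,AT)$. The
representing object $D_T$ has as its elements at $(C,A)$ the monad maps
$d\colon T\to A$ satisfying~\eqref{eq:tangent}. A tangent vector of
$YX$ at $(C,A)$ is a map $x\colon C\to ATX$, and its value at $d$ is
\[
  C\xrightarrow{\ x\ }ATX\xrightarrow{\ Ad_X\ }AAX
  \xrightarrow{\ \mu^A_X\ }AX.
\]
Two further features of Garner's embedding carry over to this one.

\begin{Rk}
  The category $\E$ is complete and cocomplete. Indeed, the
  $\Set$-valued functors on a small category which send a given set of
  cones to limits form a locally presentable
  category~\cite[Corollary~1.52]{AR}, and $\E$ is of this form.
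\end{Rk}

\begin{Rk}
  Theorem~\ref{thm:main} also holds for Rosick\'y's tangent categories,
  in which the monoids in~(ii) are groups. This condition says that
  $\langle\pi_1,m\rangle\colon T_2\to T_2$ is invertible. That map lies
  in $\A$, and the inverse of an invertible tangent homomorphism is
  again a tangent homomorphism. So if $\C$ satisfies the condition,
  then so does $\E$.
\end{Rk}

The tangent modules of~\cite[Section~6]{Gar} have the same shape as the
objects of $\E$, with $\W$ where we have $\A$; we do not claim that the
two categories are equivalent. Because $\W$ is independent of $\C$,
Garner can also identify all tangent categories with categories
enriched over a single base and admitting certain powers. We have not
reproved that separate result, and the argument above shows that the
embedding theorem does not depend on it.

\end{document}
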